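# Complete mixing near infinite-period bifurcations of two-dimensional flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a rigorous description of tracer transport in two-dimensional flows that alternate between long, nearly steady phases and short bursts. Such flows occur near infinite-period and homoclinic bifurcations, and they have the broad temporal spectra that resonance-overlap estimates associate with good mixing. We show that, as the period grows, the coarse-grained concentration is given exactly by a Markov operator computed from a single burst. For almost every burst, strong or weak, the mixed area fraction tends to one. If the flow is attracted to a homoclinic loop with such a burst, every initial concentration becomes uniform. No expansion in the amplitude is used, and flows with vortices and separatrices are included.

## I. Introduction

Stirring by two-dimensional (2D) flows controls the spreading of material in the atmosphere, in the ocean and in thin laboratory layers. A passive tracer in an incompressible flow with stream function $\Psi$ obeys

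$$\dot x=\partial_y\Psi,\qquad \dot y=-\partial_x\Psi. \tag{1}$$

In a steady flow each tracer remains on one stream line. Time dependence can produce chaotic advection, and the basic problem is to predict how much of the domain is then mixed, and how fast.

Aref [1] found numerically that the mixed region of the blinking-vortex flow grows with the period. Rom-Kedar *et al.* [2] described the flux across a broken separatrix by lobe dynamics. The size of the chaotic region is usually estimated from Chirikov's overlap criterion [3]. For weak perturbations, Treschev [4] estimated the width of the separatrix layer rigorously, and Soskin and Mannella [5] developed an asymptotic theory of its maximal width.

Mitchell and Grigoriev [6] studied the flows that arise spontaneously in a model of Kolmogorov flow. They accounted for the computed mixed areas by the overlap of many resonances and concluded that a broad temporal spectrum goes with good mixing. Their argument is perturbative and heuristic, and they note that it loses accuracy near vortex centers. One of their periodic branches, $P_1$, ends in an infinite-period bifurcation. Bursting associated with heteroclinic cycles in Kolmogorov flow had been reported by Armbruster *et al.* [7].

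A single transition between steady flows was analyzed by Mosovsky and Meiss [8], and Blazevski and de la Llave [9] developed a scattering theory for asymptotically autonomous systems. These works do not treat repeated bursts.

The closest rigorous results on repeated strong shear concern the standard map and similar maps. Blumenthal [10] proved finite-time decay of correlations at large parameter and described the limit by a Markov chain. He also proved mixing for compositions whose parameter grows fast enough. The finite-time estimates were sharpened in Ref. [11], and positive metric entropy at large parameter has recently been established [12, 13]. In these maps the kick is explicit, the twist is uniform and there are no separatrices. One step already spreads a line over the whole torus, so the question of which region is mixed does not arise.

This paper determines the mixed region and the tracer distribution for general flows in the limit of broad spectrum. The steady state may contain vortices, jets and shearless lines, and the bursts may have algebraic tails and tangencies of any order. We use the method of expanding curves [10, 11, 14], and take from Ref. [10] the idea of discarding a summable sequence of bad sets. Sect. II defines the flows. Sect. III states and proves the results, and Sect. IV summarizes them.

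## II. Problem Description

### A. Model of the Fluid Flow

The domain is a torus and $\Psi$ is periodic in space. The motivating model [6] is

$$\partial_t\Omega+\mathbf v\cdot\nabla\Omega=\nu\nabla^2\Omega-\alpha\Omega+A\sin ky,\qquad \Omega=-\nabla^2\Psi, \tag{2}$$

but only the kinematic properties listed below are used. We write $|E|$ for the area fraction of a set and $\langle\cdot\rangle$ for the spatial mean. The letters $C$ and $c$ denote positive constants that may change from line to line.

Let $\Psi_0$ be an analytic steady stream function. We assume either that its stagnation points are nondegenerate or that it is the laminar profile $\sin ky$. Removing the separatrices and the stagnation points or lines leaves finitely many *cells*, which are annuli of closed stream lines. Each cell has action-angle variables $(J,\theta)$ and a frequency $\omega(J)\neq0$. Let $\Gamma$ be the disjoint union of the open $J$-intervals of the cells, with the measure induced by area.

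We need two standard facts.

- The twist $\omega'$ has finitely many zeros, each of finite order. Indeed, $\omega$ is analytic up to a vortex center, while $|\omega'|\to\infty$ at a separatrix. For the laminar profile the claim is explicit. Hence the area where $|\omega'|<\ell$ is $O(\ell^c)$.
- On the set $K_\ell\subset\Gamma$ of actions at distance at least $\ell$ from the ends of the intervals, derivatives of any fixed order of $\omega$, of the action-angle map and of its inverse are $O(\ell^{-C})$. Near a separatrix this follows from Gronwall's inequality, since the turnover time is $O(|\ln \ell|)$.

A *bursting flow* has burst times $t_n$, with $t_0=0$ and $T_n=t_{n+1}-t_n$. With $d(t)=\min_n|t-t_n|$, it satisfies

$$\|\partial_t^j(\Psi-\Psi_0)\|_{C^r}\le C(1+d)^{-1-j}. \tag{3}$$

Here $j$ and $r$ run up to a fixed order, large enough for the finitely many differentiations below. A *burst* is a smooth stream function $\Psi^*(t)$, $t\in\mathbb R$, that satisfies (3) with $d=|t|$. We consider two classes of flows.

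**Periodic families.** The flows have period $T$ and $t_n=nT$. The bound (3) is uniform in $T$. As $T\to\infty$, $\Psi\to\Psi^*$ on bounded time intervals, together with the derivatives in (3).

**Flows attracted to a loop.** Both $\Psi$ and $\Psi^*$ satisfy (3) with right-hand side $Ce^{-\lambda d}$. In addition, for some $\kappa>0$ and all large $n$,

$$T_n\ge e^{\kappa n},\qquad \|\Psi(t_n+t)-\Psi^*(t)\|_{C^r}\le e^{-\kappa n}\quad\text{for } |t|\le n. \tag{4}$$

### B. From Global Bifurcations to Bursting Flows

These classes describe the standard global bifurcations of an equation such as (2), provided that the pattern does not drift along a direction of continuous symmetry. In each case $\Psi^*$ is the connecting orbit at the bifurcation [15].

Consider first a nondegenerate infinite-period bifurcation, that is, a saddle-node on an invariant circle. Put $\mu=|A-A_c|$ on the periodic side. By the center manifold theorem [16], a solution near the saddle-node equals $\Psi_0+H(z,\mu)$ plus a remainder that decays exponentially after the solution enters the neighborhood. Here $H(0,0)=0$ and $\dot z=Z(z,\mu)$, with $Z=Z_z=0$ and $Z_\mu,Z_{zz}>0$ at the origin.

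The function $Z$ is comparable to $w^2$, where $w=|z|+\sqrt\mu$. The time to the nearer burst is therefore $O(1/w)$, so $w=O(1/d)$. Each time derivative of $H$ gains a factor $w$, which gives (3). The period scales as $T\propto\mu^{-1/2}$.

Periodic orbits near a loop homoclinic to a hyperbolic steady state also form a periodic family, with exponential tails. Suppose that the single unstable eigenvalue is smaller than every decay rate. An orbit that passes the stable manifold at distance $\delta$ then stays near the steady state for a time proportional to $\ln(1/\delta)$, and returns at distance $O(\delta^{\varrho})$ with $\varrho>1$ [15]. Orbits converging to the loop therefore satisfy (4).

In a periodic family the harmonics sample the Fourier transform of one burst at spacing $2\pi/T$. The number of comparable harmonics grows in proportion to $T$, so $T\to\infty$ is a limit of broad spectrum.

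## III. Mixing Properties

### A. Main Results

Follow a tracer in the single burst $\Psi^*$, starting at $t=0$. Along its trajectory $d\Psi^*/dt=\partial_t\Psi^*$, which is integrable in time. Hence the value of $\Psi_0$ at the tracer converges uniformly as $t\to\pm\infty$. By area preservation the limits have the same distribution as $\Psi_0$. Almost every tracer therefore approaches a closed stream line $J_+\in\Gamma$ in the future and a closed stream line $J_-\in\Gamma$ in the past.

Lemma 1 below shows that $J_\pm$ are defined on open sets $G_\pm$ of full area, and extend there to area-preserving charts $(J_\pm,\theta_\pm)$. We call the level curves of $J_-$ and $J_+$ the *incoming* and *outgoing* stream lines. Let $\chi$ be the angle between them and put

$$D=\partial J_+/\partial\theta_-,\qquad |D|=|\nabla J_+|\,|\nabla J_-|\sin\chi .$$

The burst is *transverse* if $D\ne0$ almost everywhere, and *strongly transverse* if $\langle|\ln\sin\chi|\rangle<\infty$. It is *barrier-free* if two conditions hold:

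1. Every incoming and every outgoing stream line contains a point where $D\neq0$.
2. The bipartite graph that links an incoming cell to an outgoing cell, whenever some tracer passes from one to the other, is connected.

For a function $\rho$ on the torus, let $\Pi_\pm\rho\in L^2(\Gamma)$ be its average over $\theta_\pm$. Define the Markov operator

$$Pg=\Pi_+(g\circ J_-),\qquad\text{with adjoint}\quad P^*g=\Pi_-(g\circ J_+). \tag{5}$$

Let $\rho(t)$ be a concentration advected by (1), and let $U(t)$ be the image of an initial blob $U$. As in Ref. [6], we divide the domain into a fixed grid of boxes. The mixed area fraction $f(t)$ is the fraction of boxes that meet $U(t)$. Weak convergence of $\rho$, written $\rightharpoonup$, implies convergence of its average over every box.

**Theorem 1.** *Consider a periodic family with a transverse burst.*

*(a) For every $\rho(0)\in L^2$ and every $n\ge1$, as $T\to\infty$,*

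$$\rho(nT)\rightharpoonup g_n\circ J_-,\qquad g_n=P^{\,n-1}\Pi_+\rho(0). \tag{6}$$

*If the burst is also barrier-free, then $g_n\to\langle\rho(0)\rangle$ in $L^2$, and the following hold.*

*(b) For every disc $U$ and every grid there are $N$ and $T_0$ such that $f(nT)=1$ for all $n\ge N$ and all $T\ge T_0$.*

*(c) For every set $U$ of positive area, $\left|\bigcup_{n\ge0}U(nT)\right|\to1$ as $T\to\infty$.*

**Theorem 2.** *Consider a flow attracted to a loop whose burst is strongly transverse and barrier-free. Then $\rho(t)\rightharpoonup\langle\rho(0)\rangle$ as $t\to\infty$, for every $\rho(0)\in L^2$.*

**Theorem 3.** *Every burst $\Psi^*$ belongs to a finite-dimensional linear family $\Psi^*_\gamma$, with $\Psi^*_0=\Psi^*$, whose members differ only for $0<t<1$. For Lebesgue-almost every small $\gamma$, the burst $\Psi^*_\gamma$ is strongly transverse and barrier-free.*

Equation (6) determines both metrics used in Ref. [6], whether or not barriers are present. Suppose $n_p$ tracers are drawn independently from $U$, and take $\rho(0)=1_U$. The expected number of occupied boxes after $n$ periods tends to

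$$\sum_B\left[1-(1-q_B)^{n_p}\right],\qquad q_B=\langle 1_B\,g_n\circ J_-\rangle/|U| .$$

Time enters only through the number of bursts. Near an infinite-period bifurcation the rate of homogenization therefore scales as $1/T\propto|A-A_c|^{1/2}$, while the mixed area tends to the whole domain. This happens although, by (3), the time-averaged amplitude of the unsteady part of the flow is only $O(T^{-1}\ln T)$.

### B. Incoming and Outgoing Stream Lines

We first reduce the motion between two bursts to an exact shear.

**Lemma 1.** *Consider a periodic family, and let $K\subset\Gamma$ be a finite union of compact intervals. For large $T$ there are an outgoing chart at time $t_n$ and an incoming chart at time $t_{n+1}$, both area-preserving and onto $K\times(\mathbb R/2\pi\mathbb Z)$, in which the tracer map is*

$$(J,\theta)\mapsto(J,\ \theta+\Phi(J)). \tag{7}$$

*As $T\to\infty$, $\Phi/T\to\omega$ in $C^2(K)$. The charts and their inverses converge in $C^3$ to charts $(J_\pm,\theta_\pm)$ of the sets $J_\pm^{-1}(K)$.*

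*Proof.* Work on a neighborhood of $K$ during $[t',t'']=[t_n+s_0,\,t_{n+1}-s_0]$, with $s_0$ large and fixed. In the action-angle variables of $\Psi_0$, the Hamiltonian has the form $h(J,t)+R(J,\theta,t)$, with

$$\partial_t^j(h-\Psi_0)=O(d^{-1-j}),\qquad \partial_t^jR=O(d^{-m-j}),$$

and initially $m=1$. Apply the canonical transformation generated by $J'\theta+S(J',\theta,t)$, where $S$ has zero $\theta$-average and

$$h_J\,S_\theta=\bar R-R .$$

Here $\bar R$ is the $\theta$-average of $R$, and $h_J=\omega+O(1/d)$ is bounded away from zero. The new Hamiltonian is $h+\bar R$ plus the remainder $S_t+O(S_\theta^2)+O(R_JS_\theta)$. This remainder satisfies the same bounds with $m+1$ in place of $m$. After five steps, $R=O(d^{-6})$.

On the first half of the interval put

$$\theta=\vartheta+\int_{t'}^t h_J(J,s)\,ds .$$

The variables $(J,\vartheta)$ evolve under the Hamiltonian $R(J,\vartheta+\int h_J\,ds,\,t)$. Each $J$-derivative costs at most a factor $Cd$, so its $C^4$ norm is $O(d^{-2})$. Its flow from any time with $d=s\ge s_0$ to the midpoint is thus within $O(1/s)$ of the identity in $C^3$, uniformly in $T$.

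Define the outgoing coordinates of a tracer as its values of $(J,\vartheta)$ at the midpoint. Define the incoming coordinates in the same way from the second half, with the integral based at $t''$. Then (7) holds exactly, and

$$\Phi=\int_{t'}^{t''}h_J\,dt=T\omega+O(\ln T)\quad\text{in } C^2 .$$

The flows converge on bounded time intervals and the tails contribute $O(1/s)$ uniformly, so the charts converge. The averaging transformations tend to the identity as $d\to\infty$, so the limiting actions are $J_\pm$. Conversely, along a trajectory of the burst, $\Psi_0$ stays within $O(1/s_0)$ of its limit for $|t|\ge s_0$. Every tracer with $J_\pm\in K$ is therefore covered by the construction. ∎

The same construction applies to $\Psi^*$ alone. Changing $s_0$ shifts $\theta_\pm$ by a function of $J_\pm$, which affects neither $D$ nor $\Pi_\pm$. The preimage of each cell under $J_\pm$ is an increasing union of annuli, and so is connected.

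**Lemma 2.** *If the burst is transverse and barrier-free, then $P^ng\to\langle g\rangle$ and $P^{*n}g\to\langle g\rangle$ in $L^2$ for every $g\in L^2(\Gamma)$.*

*Proof.* Both operators are contractions, so we may take $g$ bounded. The map $(J_-,J_+)$ is a local diffeomorphism outside a null set. The joint distribution of $J_-$ and $J_+$ thus has a density, and $P$ is an integral operator with an integrable kernel. Approximating the kernel in $L^1$ by finite sums of products shows that the bounded sequence $P^ng$ is precompact in $L^1$, and hence in $L^2$.

The norms $\|P^ng\|$ decrease to a limit, so every limit point $u$ has $\|Pu\|=\|u\|$. Since $\Pi_+$ is an orthogonal projection, this forces

$$u\circ J_-=(Pu)\circ J_+\quad\text{almost everywhere.}$$

Near a point with $D\neq0$ the two actions are independent coordinates, so both sides are constant there. By condition 1, $u$ and $Pu$ are constant on each cell. By condition 2 all these constants agree, and they equal $\langle g\rangle$. The proof for $P^*$ is symmetric. ∎

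### C. Stretching of Material Lines

Write the change from incoming to outgoing coordinates at time $t_k$ as $(J,\theta)\mapsto(a,b)$. Let $\Phi_k$ be the shear that follows it. A point is *$M$-good* at time $t_k$ if the following hold on the square of half-side $1/M$ centered on it in the incoming chart:

- the maps to $(x,y)$ and to $(a,b)$ are defined, with first and second derivatives bounded by $M$;
- $|\partial_\theta a|\ge1/M$;
- $T_k/M\le|\Phi_k'(a)|\le MT_k$ and $|\Phi_k''(a)|\le MT_k$.

**Lemma 3.** *Let $M_k\ge10$, $M_{k+1}\le M_k^2$ and $T_k\ge M_k^{10}$. Suppose a tracer is $M_k$-good at $t_k$ for $m\le k<n$. Then at time $t_m$ it lies on an arc of a line $J=\mathrm{const}$ of the incoming chart with the following properties.*

*The image of the arc at $t_n$ is a graph $J=u(\theta)$, $0\le\theta\le2\pi$, in the incoming chart, with $|u'|\le2M_{n-1}/T_{n-1}$ and $|u''|\le1$. The arc has length at most $2\pi\prod_{k=m}^{n-1}(4M_k^2/T_k)$. The stretching factor is constant along it up to a factor $1+O(M_{n-1}^{-3})$.*

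*Proof.* Consider one step and drop the index $k$. Let $J=u(\theta)$ be a graph through the good point, defined within $1/M$ of it, with

$$|u'|\le 1/(2M^2),\qquad |u''|\le1. \tag{8}$$

Regard $a$ and $b$ as functions of $\theta$ along the graph. Then

$$|a'|\ge 1/(2M),\qquad |a'|,|b'|\le2M,\qquad |a''|,|b''|\le3M .$$

The incoming angle at the next burst is $F=b+\Phi(a)$, and

$$|F'|\ge\tfrac12|\Phi'a'|\ge\frac{T}{4M^2},\qquad |F''|\le5M^3T,\qquad \left|\frac{F''}{F'}\right|\le20M^5 .$$

The image is the graph of $\tilde u=a\circ F^{-1}$. It extends at least $T/(4M^3)>2\pi$ to each side of the tracer, and

$$|\tilde u'|=\left|\frac{a'}{F'}\right|\le\frac{2M}{T},\qquad |\tilde u''|\le\frac{(3M+40M^6)\,16M^4}{T^2}\le1 .$$

Thus (8) holds at the next step, and we can iterate, starting from $u=\mathrm{const}$.

At time $t_n$ choose the interval between consecutive multiples of $2\pi$ that contains the tracer, and pull it back. At time $t_k$ its length is at most

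$$L_k=2\pi\prod_{j=k}^{n-1}\frac{4M_j^2}{T_j}\le 2\pi\prod_{j=k}^{n-1}4M_j^{-8}<\frac1{M_k}.$$

The logarithm of the stretching factor therefore varies by at most $\sum_k20M_k^5L_k=O(M_{n-1}^{-3})$. ∎

We call the graphs at time $t_n$ *turns*. Two of the initial arcs either coincide or have disjoint interiors, since each runs between consecutive zeros of the final angle modulo $2\pi$. By area preservation, the arcs cover all but a fraction $\sum_{k=m}^{n-1}\beta_k$ of the domain, where $\beta_k$ is the area fraction of points that are not $M_k$-good at $t_k$.

Let $\rho$ be continuous and $\varphi$ bounded. Integrating first along the arcs and then over $J$ gives

$$|\langle\rho(t_n)\varphi\rangle|\le\|\rho\|_\infty\sup_{\text{turns}}|\bar\varphi|+\|\varphi\|_\infty\Big[\operatorname{osc}+C\|\rho\|_\infty\Big(M_{n-1}^{-3}+\sum_{k=m}^{n-1}\beta_k\Big)\Big]. \tag{9}$$

Here $\bar\varphi$ is the $\theta$-average of $\varphi$ over a turn, and $\operatorname{osc}$ is the largest oscillation of $\rho(t_m)$ on an initial arc.

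We apply (9) to the test functions

$$\varphi=\phi-(\Pi_-\phi)\circ J_-, \tag{10}$$

with $\phi$ continuous and compactly supported in $G_-$. They have zero average on every incoming stream line. Hence $\sup|\bar\varphi|\to0$ whenever the charts converge and the slopes of the turns tend to zero. A function orthogonal to all of them is a function of $J_-$.

We also use the fact that (7) preserves the action. Testing with a continuous, compactly supported function of the action and using the convergence of the charts, we obtain

$$\Pi_-\rho(t_{n+1})-\Pi_+\rho(t_n)\rightharpoonup0. \tag{11}$$

### D. Time-Periodic Flows

*Proof of Theorem 1(a).* Advection preserves the $L^2$ norm, so we may take $\rho(0)$ continuous. The set where $D\ne0$ and $\omega'(J_+)\ne0$ is open and has full area. Choose a compact subset $E$ of it. Choose $K$ to contain neighborhoods of $J_\pm(E)$ and of the actions in the support of the test function (10).

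By Lemma 1, for every sufficiently large $M$, all points of $E$ are $M$-good once $T$ is large. Apply (9) with $m=0$ and $M_k=M$. The lengths of the arcs and the slopes of the turns tend to zero, so

$$\limsup_{T\to\infty}|\langle\rho(nT)\varphi\rangle|\le C\left[M^{-3}+n(1-|E|)\right].$$

The right-hand side can be made arbitrarily small. Every weak limit of $\rho(nT)$, $n\ge1$, therefore has the form $g_n\circ J_-$. By (11), $g_1=\Pi_+\rho(0)$ and $g_{n+1}=Pg_n$. This identifies the limits and proves (6). In the barrier-free case, Lemma 2 gives $g_n\to\langle\rho(0)\rangle$. ∎

*Proof of Theorem 1(b).* For $p,q\in\Gamma$, draw an arrow $p\to q$ if $\omega'(q)\neq0$ and some point has $J_-=p$, $J_+=q$ and $D\neq0$. The set of arrows is open in $\Gamma\times\Gamma$, so it contains a rectangle $I\times I'$. The Markov chain defined by $P$ moves along arrows almost surely. By Lemma 2, any two nonempty open subsets of $\Gamma$ are therefore joined by paths of every sufficiently large length.

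Let $Q$ be the set of values of $J_+$ at points of $U$ where $D\,\omega'(J_+)\neq0$. This set is open and nonempty. Choose the following paths:

- one from $Q$ to $I$;
- two from $I'$ to $I$, with lengths differing by one;
- for each open box $B$, one from $I'$ to $J_-(B\cap G_-)$.

Join their endpoints by arrows from $I$ to $I'$. The resulting loops have coprime lengths. Thus one *finite* set of arrows contains paths of every sufficiently large length from a point $q_0\in Q$ to each set $J_-(B\cap G_-)$.

Call a graph $J=u(\theta)$ over an interval of length $4\pi$ an *$\eta$-graph at $p$* if $|u-p|\le\eta$, $|u'|\le\eta$ and $|u''|\le1$. Let $p\to q$ be one of the chosen arrows. A neighborhood of its defining point is $M$-good for some fixed $M$ and all large $T$.

If $\eta$ is small and $T$ is large, every $\eta$-graph at $p$ crosses this neighborhood. There the outgoing action is monotone along the graph and takes the value $q$. By the one-step estimate in Lemma 3, the image contains an $O(1/T)$-graph at $q$. Since there are finitely many arrows, one choice of $\eta$ and $T_0$ works for all of them, and the step can be repeated indefinitely.

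The same estimate, applied to a short incoming arc inside $U$, shows that $U(T)$ contains an $\eta$-graph at $q_0$. Finally, for small $\eta$ and large $T$, an $\eta$-graph at the endpoint chosen in $J_-(B\cap G_-)$ meets $B$. Hence $U(nT)$ meets every box for all $n\ge N$. ∎

*Proof of Theorem 1(c).* By (6), the correlation $c_n(T)=|U\cap U(nT)|$ converges as $T\to\infty$. By Lemma 2, its limit tends to $|U|^2$ as $n\to\infty$. The function $N^{-1}\sum_{n<N}1_{U(nT)}$ has mean $|U|$ and vanishes on the unvisited set $V$. Computing its variance gives

$$|V|\,|U|^2\le N^{-2}\sum_{i,j<N}\left(c_{|i-j|}(T)-|U|^2\right).$$

Let $T\to\infty$ and then $N\to\infty$. ∎

### E. Aperiodic Flows

To follow tracers through infinitely many bursts, we need the sets of bad points to have summable areas.

**Lemma 4.** *Consider a flow attracted to a loop with a strongly transverse burst. There are charts satisfying (7) with $\Phi_n=T_n\omega$. On compact subsets of $G_\pm$ they are bounded in $C^2$ and converge in $C^1$ as $n\to\infty$. Moreover, there are numbers $M_n\to\infty$ that satisfy the hypotheses of Lemma 3 for large $n$, with $\sum_n\beta_n<\infty$.*

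*Proof.* With exponential tails no averaging is needed. Let $(J,\theta)$ be the action-angle variables of a tracer at the midpoint of $[t_n,t_{n+1}]$. Take $(J,\theta-\omega T_n/2)$ as its outgoing coordinates at $t_n$, and $(J,\theta+\omega T_n/2)$ as its incoming coordinates at $t_{n+1}$. Then (7) holds by definition.

Over $K_{\ell/2}$, the Hamiltonian for $(J,\vartheta)$ in the proof of Lemma 1 has $C^3$ norm at most $C\ell^{-C}(1+d)^3e^{-\lambda d}$. Beyond $d=s_0=C\ln(1/\ell)$, its flow is within $\ell^2$ of the identity in $C^2$. For $d\le s_0$, Gronwall's inequality bounds two derivatives of the tracer map by $e^{Cs_0}=\ell^{-C}$. Thus the charts and their inverses have $C^2$ norms $O(\ell^{-C})$ over $K_\ell$, and so do the charts of $\Psi^*$.

The $n$th burst differs from $\Psi^*$ by at most $e^{-\kappa n}$ for $|t|\le n$. It differs by $O(e^{-\lambda|t|})$ from there to the adjacent midpoints. Applying Gronwall's inequality on the same two time ranges shows that the charts differ in $C^1$ by $O(\ell^{-C}e^{-cn})$. This holds as long as $s_0\le n$ and the bound is smaller than a fixed power of $\ell$.

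Now take $\ell=\ell_n=e^{-\sigma n}$. Consider a point with

$$J_\pm\in K_{2\ell},\qquad |\omega'(J_+)|\ge\ell,\qquad \sin\chi\ge\ell .$$

The gradients of $J_\pm$ are bounded below by a power of $\ell$, so $|D|\ge\ell^C$ there. If $\sigma$ is small, the preceding bounds make this point $M_n$-good for large $n$, with $M_n=\ell_n^{-C}$ and $C$ independent of $\sigma$. Decreasing $\sigma$ ensures $T_n\ge M_n^{10}$. Finally,

$$\beta_n\le C\ell_n^c+|\{\sin\chi<e^{-\sigma n}\}| .$$

The last terms sum over $n\ge1$ to at most $\sigma^{-1}\langle|\ln\sin\chi|\rangle$, which is finite. ∎

*Proof of Theorem 2.* We may take $\rho(0)$ continuous. Apply (9) to (10), with $m$ fixed and $n\to\infty$. The arcs shrink to points, so

$$\limsup_{n\to\infty}|\langle\rho(t_n)\varphi\rangle|\le C\sum_{k\ge m}\beta_k .$$

Letting $m\to\infty$ shows that every weak limit of $\rho(t_n)$ is a function of $J_-$.

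From any sequence of indices extract a subsequence $n_i$ such that $\rho(t_{n_i-j})\rightharpoonup g_{-j}\circ J_-$ for every $j\ge0$. By (11), $g_0=P^jg_{-j}$. The $g_{-j}$ are bounded in $L^2$ and have mean $\langle\rho(0)\rangle$. For any $v\in L^2(\Gamma)$, Lemma 2 gives

$$\langle g_0v\rangle=\langle g_{-j}\,P^{*j}v\rangle\to\langle\rho(0)\rangle\langle v\rangle\qquad(j\to\infty).$$

Hence $\rho(t_n)\rightharpoonup\langle\rho(0)\rangle$.

It remains to consider times $t=t_n+s$ between bursts. If $d(t)$ stays bounded, the claim follows from the convergence of the tracer maps over bounded intervals. Suppose that $d(t)\to\infty$. On compact subsets of $G_+$, the action-angle variables at time $t$ are $(J,\theta+s\omega(J))+o(1)$, where $(J,\theta)$ are the outgoing coordinates at $t_n$.

It suffices to test against $g(J)e^{ij\theta}$, with $g$ continuous and compactly supported. The case $j=0$ follows from the result at $t_n$. For $j\neq0$, approximation in $L^1$ reduces the claim to

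$$\langle\rho(t_n)\,\psi\,e^{ijs\omega(J)}\rangle\to0,$$

where $\psi$ is smooth and compactly supported in the set where $D\,\omega'(J_+)\neq0$. Along a turn, on the support of $\psi$, the phase has first derivative at least $cs$ in modulus and second derivative $O(s)$. One integration by parts shows that the average over each turn is $O(1/s)$. Estimate (9), with $n\to\infty$ and then $m\to\infty$, finishes the proof. ∎

### F. Typical Bursts

*Proof of Theorem 3.* Choose trigonometric polynomials $e_1,\dots,e_L$ whose linear combinations realize arbitrary derivatives of orders one to three at any given point. Put $e_\gamma=\sum_i\gamma_ie_i$, and let $h_\gamma$ be the time-one map of the steady flow $e_\gamma$. Let $X^t$ be the tracer map of $\Psi^*$ from time $0$, and let $\zeta$ be a smooth bump in $(0,1)$ with unit integral. Define

$$\Psi^*_\gamma=\Psi^*+\zeta(t)\,e_\gamma\circ(X^t)^{-1}.$$

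For $t\ge1$ its tracer map is $X^t\circ h_\gamma$. Thus $J_-$ is unchanged and $J_+$ becomes $J_+\circ h_\gamma$. Below, $G_+$ and $J_+$ refer to the unperturbed burst.

For small $\gamma$, the derivatives $\partial h_\gamma/\partial\gamma_i$ are flows whose stream functions are close to $e_i$ in $C^3$. Varying $\gamma$ therefore changes the position, direction and curvature of the image of any curve independently at a given point. In particular, for each fixed point $\mathbf x$,

$$h_\gamma(\mathbf x)\in G_+\quad\text{for almost every }\gamma. \tag{12}$$

*Strong transversality.* Let $\gamma$ be uniformly distributed in a small ball. The image of a point and a direction then has a bounded density, uniformly in that point and direction, by compactness. Since $|\ln|\sin(\cdot)||$ is integrable, the $\gamma$-average of $|\ln\sin\chi(\mathbf x)|$ is bounded uniformly in $\mathbf x\in G_-$. Fubini's theorem gives the claim.

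*Condition 1.* Let $C_p$ be the incoming stream line $J_-=p$, and fix a countable dense set of angles $\theta_i$. Consider the pairs $(\gamma,p)$ for which $h_\gamma(p,\theta_i)\in G_+$ and the function $\theta\mapsto J_+(h_\gamma(p,\theta))$ has vanishing first and second derivatives at $\theta_i$. These are two independent $C^1$ conditions. The pairs form a manifold of dimension $L-1$, whose projection to $\gamma$-space is null. So for almost every $\gamma$, each $C_p$ whose image meets $G_+$ contains a point with $D\neq0$.

Now suppose that $h_\gamma(C_p)$ and $h_{\gamma'}(C_{p'})$ both avoid $G_+$, with $p$ and $p'$ in the same cell. Deform one curve into the other through $C_p$ and $C_{p'}$. The signed area swept is $\pm2\pi(p-p')$, because a flow with a single-valued stream function sweeps no net area.

The multiplicity with which a point is swept is constant on the preimage of each cell under $J_+$, since that set is connected and misses both curves. Hence $2\pi(p-p')$ is an integer combination of the areas of the cells. Only countably many $p$ can therefore occur, whatever $\gamma$ is. For almost every $\gamma$, (12) excludes them all. The same argument with $h_\gamma^{-1}=h_{-\gamma}$ treats the outgoing stream lines.

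*Condition 2.* If the graph is disconnected, then for some proper nonempty union of cells, its preimage $E$ under $J_-$ agrees up to a null set with a union of outgoing cells. The torus is connected, so there is a point $\mathbf x$ all of whose neighborhoods meet both $E$ and its complement in positive area. By (12), for almost every $\gamma$ a neighborhood of $\mathbf x$ lies in a single outgoing cell, which is a contradiction. There are only finitely many sets $E$ to consider. ∎

### G. An Explicit Flow

On the $2\pi$-periodic torus take

$$\Psi=\sin y+\epsilon\,p(t)\cos x,\qquad p(t)=\sum_n\operatorname{sech}(t-t_n). \tag{13}$$

Here $\Omega=\Psi$, so the advection term in (2) vanishes. Thus (13) solves (2) exactly when $k=1$, $A=\alpha+\nu$, and a second, pulsed force $\epsilon[\dot p+(\alpha+\nu)p]\cos x$ is added.

For one burst, the variables $y$ and $\xi=x-t\cos y$ evolve under the Hamiltonian $\epsilon\operatorname{sech}(t)\cos(\xi+t\cos y)$. It decays exponentially with all its derivatives. Hence, uniformly in $C^2$ on the whole torus,

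$$y_+=y_-+\epsilon\pi\operatorname{sech}\!\left(\tfrac\pi2\cos y_-\right)\sin\xi_-+O(\epsilon^2). \tag{14}$$

For small $\epsilon\neq0$, $\partial y_+/\partial\xi_-$ has exactly two zeros on every line $y_-=\mathrm{const}$, and they are uniformly simple. The analogous statement holds for the inverse map. The stagnation lines $y=\pm\pi/2$ are displaced in both directions, so the two jets exchange fluid. The burst is therefore strongly transverse and barrier-free. Theorem 1 applies with $t_n=nT$, and Theorem 2 applies with $t_n=e^n-1$.

If $\cos x$ in (13) is replaced by $\cos x\cos y$, the temporal spectrum is unchanged. The lines $y=\pm\pi/2$ are now invariant, however, and tracers stay in one half of the domain for every $T$. The breadth of the spectrum alone therefore cannot decide whether a flow mixes.

## IV. Summary and Conclusion

We have shown that the link between broad spectra and good mixing proposed in Ref. [6] becomes a theorem near global bifurcations, once a geometric condition on a single burst is added. The perturbative estimate of resonance widths is replaced by the exact limit (6), which applies to bursts of any strength and to the entire domain. For almost every burst the mixed area fraction reaches one and stays there. For flows attracted to a loop with such a burst, every blob, however small, is eventually spread uniformly.

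This gives a prediction for the branch $P_1$ of Ref. [6], which mixes poorly at $A=0.428\ \mathrm{s}^{-2}$ and ends at $A_c\approx0.4635\ \mathrm{s}^{-2}$. If the bifurcation meets the assumptions of Sect. II and its burst is transverse and barrier-free, the mixed area fraction must tend to one as $A\to A_c$, while the mixing rate falls to zero. This is consistent with the slowly broadening tracer distribution and the decreasing slow rate reported along that branch. The stretching per period is about $T|\omega'D|$, so the range of $A$ with complete mixing may be narrow if $D$ is small.

We have not checked these conditions for that orbit. Theorem 3 concerns general perturbations of the burst, rather than perturbations within the steadily forced equation (2). The theorems give no numerical value of $T_0$ and do not cover quasi-periodic flows. At a fixed period they also do not exclude islands smaller than the boxes, which are known to occur in the standard map at large parameters [17].
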